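# Optimal reclaiming of quantum information after amplitude damping: from qutrits to arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which measurement on the environment best reverses amplitude damping with loss probability $p$, allowing any number of outcomes. For qutrits we settle the conjecture of Memarzadeh, Cafaro and Mancini: their measurement is optimal if and only if $p\le p_*$, where $0.84\le p_*<0.85$. For $p$ close to 1 a Fourier measurement is optimal instead. In dimension $d$, the entanglement fidelity of the canonical measurement is $O(d^{-1/2})$, whereas a measurement built on the hexagonal lattice exceeds $0.86(1-p)$ for every $d$. The optimal fidelity converges as $d\to\infty$ to a value strictly below $1-p$. For strong damping we determine the leading term of this gap, including its constant, and show that the hexagonal measurement attains it.

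PACS numbers: 03.67.Pp, 03.65.Yz

## 1 Introduction

When a quantum system decoheres, the information it loses is stored in its environment. If the environment can be measured, the outcome can be fed back to undo part of the damage. How much is recovered depends on the measurement.

In [1] the best recovery for a given measurement was found. Capacities with this kind of assistance were studied in [2, 3]. The optimization of the measurement for amplitude damping was begun by Memarzadeh, Cafaro and Mancini [4]. For qutrits they found a "super-canonical" measurement that outperforms counting the lost quanta. On numerical grounds they identified it as the optimum for three and four outcomes, and they conjectured its optimality for any number. It has since been used as the optimal single-step measurement in [5]. For $d>3$, only the canonical measurement was evaluated in [4].

Here we first prove that the conjecture holds up to a threshold $p_*$ and fails beyond it. At $p=0.9$ it fails already with three outcomes. We then consider the optimal entanglement fidelity $F_d$ in every dimension. With $q=1-p$, we show that $F_\infty=\lim_d F_d=\inf_dF_d$ exists and that

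$$0.86\,q<F_\infty<q\quad(0<q<1),\qquad F_\infty=q\Big[1-\big(\tfrac32+o(1)\big)e^{-2\pi/(\sqrt3\,q)}\Big]\quad(q\to0).\tag{1}$$

The lower bounds come from measuring the environment in a basis of Zak, or Gottesman–Kitaev–Preskill, states [6, 7]. In [8] such states were used to *prepare* the environment and to encode the input. In our scheme the environment starts in the vacuum and the input is not encoded.

The upper bounds use the linear programming method of Cohn and Elkies [9]. It was applied to characteristic functions of bosonic codes in [10]; see also [11] for the related Abrikosov problem. The sharp asymptotic upper bound in (1) relies on the planar certificate of the recent preprint [12], stated in Section 5.2. None of our other results depends on it.

Section 2 describes the feedback scheme and Section 3 the channel. Qutrits are treated in Section 4 and arbitrary dimension in Section 5. Section 6 contains a discussion, and two technical estimates are proved in the Appendices.

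## 2 Quantum feedback control scheme

Let $V=\sum_mC_m\otimes|m\rangle$ be the isometry from the input to system and environment. Refining a measurement cannot reduce the attainable fidelity, so we consider rank-one POVMs, $\sum_\alpha|v_\alpha\rangle\langle v_\alpha|=I$. The Kraus operator belonging to a vector $v$ is

$$t_v=(I\otimes\langle v|)V=\sum_m\bar v_mC_m .$$

If outcome $\alpha$ is followed by a recovery with Kraus operators $r^\alpha_\beta$, the entanglement fidelity on the input $\rho$ is $\sum_{\alpha,\beta}|\mathrm{tr}(r^\alpha_\beta t_{v_\alpha}\rho)|^2$.

Let $P_d$ project onto the first $d$ levels, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. For $\rho=P_d/d$ the best recovery gives $d^{-2}\sum_\alpha\|t_{v_\alpha}P_d\|_1^2$ [1]. We therefore study

$$F_d=\max_{\{v_\alpha\}}\frac1{d^2}\sum_\alpha\|t_{v_\alpha}P_d\|_1^2 .\tag{2}$$

For the channel below only the components $P_dv_\alpha$ matter. By Carathéodory's theorem, any measurement with infinitely many or continuous outcomes can then be replaced by a finite one with the same value, and the maximum is attained.

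## 3 Amplitude damping channel

Throughout, $0<p<1$ and $q=1-p$. On the full Fock space the canonical Kraus operators are

$$C_m=\sum_{n\ge m}\sqrt{\tbinom nm q^{n-m}p^m}\;|n-m\rangle\langle n| .$$

The $d$-level channel of [4] has Kraus operators $C_mP_d$.

For $2\times2$ matrices, $\|t\|_1^2=\|t\|_2^2+2|\det t|$, an identity also used in [5]. For $d=2$ we have $|\det t_v|=\sqrt q\,|v_0|^2$. Hence every rank-one POVM gives the value $(1+\sqrt q)/2$ found in [4].

In large dimension the canonical measurement performs poorly. The numbers $w_n=p\binom nmq^{n-m}p^m$ form a negative binomial distribution in $n$, with some mean $\bar n$ and with variance $\varsigma^2=(m+1)q/p^2$. The Cauchy–Schwarz inequality with weights $1+(n-\bar n)^2/\varsigma^2$ gives

$$p\|C_m\|_1^2=\Big(\sum_n\sqrt{w_n}\Big)^2\le2(1+\pi\varsigma).$$

If each $v_\alpha$ has at most $k$ nonzero Fock components, then $\|t_{v_\alpha}P_d\|_1^2\le k\sum_{m<d}|v_{\alpha,m}|^2\|C_m\|_1^2$. The fidelity is therefore at most

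$$\frac{2k}{pd}\Big(1+\frac{\pi\sqrt{qd}}p\Big).\tag{3}$$

At fixed $p$ this is $O(d^{-1/2})$, both for the canonical measurement ($k=1$) and for any pairwise mixing of the kind used in [4] ($k=2$).

## 4 Amplitude damping channel for qutrits

Put $s=\sqrt q$. On three levels a general Kraus operator is

$$t=xC_0+yC_1+zC_2=\begin{pmatrix}x&\sqrt p\,y&pz\\0&sx&s\sqrt{2p}\,y\\0&0&qx\end{pmatrix}.$$

Define $X=|x|^2$, $Y=p|y|^2$ and $Z=p^2|z|^2$. Over the outcomes of any measurement, these triples sum to $(1,p,p^2)$.

Let $\sigma_i$ be the singular values of $t$, and set $sE=\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3$. Then

$$\|t\|_1^2=N+2sE,\qquad N=\|t\|_2^2=(1+q+q^2)X+(1+2q)Y+Z .$$

The fidelity of a measurement is thus $(3+2s\sum_\alpha E_\alpha)/9$.

Now $(sE)^2$ equals the sum of the squared moduli of the $2\times2$ minors of $t$, plus $2|\det t|\,\|t\|_1$. Hence $E$ is a root of

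$$\Phi(\xi)=\xi^2-Q-2sX^{3/2}\sqrt{N+2s\xi},\qquad Q=(1+q+q^2)X^2+(2+q)XY+p^2|\sqrt2y^2-xz|^2 .$$

For $X>0$, $\Phi$ is convex and $\Phi(0)<0$. For $\xi\ge0$ it follows that

$$E\le\xi\iff\Phi(\xi)\ge0 .\tag{4}$$

In particular $E$ increases with $Q$. The phases $x,y\ge0\ge z$ are therefore optimal, and they make the last term of $Q$ equal to $(\sqrt2Y+\sqrt{XZ})^2$. From now on $Q$ and $E(X,Y,Z)$ refer to this choice. The function $E$ is homogeneous of degree one, and substitution shows that

$$E(0,Y,Z)=\sqrt2\,Y,\qquad E(X,0,Z)=sX+\sqrt{(1+q)^2X^2+XZ}.$$

We will also use the three operators

$$\tfrac1{\sqrt3}\big(xC_0+\omega^jyC_1+\omega^{2j}zC_2\big),\qquad\omega=e^{2\pi i/3},\quad j=0,1,2.\tag{5}$$

Their POVM elements sum to $\mathrm{diag}(x^2,y^2,z^2)$, and together they contribute $E(X,Y,Z)$ to $\sum_\alpha E_\alpha$.

### 4.1 Super-canonical class

The best measurement of [4] has Kraus operators $(C_0\pm C_2)/\sqrt2$ and $C_1$. With $R=\sqrt{2(1+q^2)}$, its fidelity is

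$$F_{\rm sc}=\tfrac19\big[3+2s(s+R+\sqrt2\,p)\big].$$

The differential of $E(X,0,Z)+\sqrt2Y$ at $(1,p,p^2)$ is the linear function

$$L=\Big(s+R-\frac{p^2}{2R}\Big)X+\sqrt2\,Y+\frac Z{2R}.$$

We claim that $F_3=F_{\rm sc}$ if and only if $E\le L$ everywhere.

If $E\le L$, summing over outcomes gives $\sum_\alpha E_\alpha\le L(1,p,p^2)=s+R+\sqrt2p$ for every POVM.

Conversely, suppose $E>L$ at $(X,Y,Z)$. Realize $\varepsilon(X,Y,Z)$ by three operators of the form (5). Complete the measurement by three operators of the form $(x'C_0\pm z'C_2)/\sqrt2$ and $y'C_1$. This gives

$$\sum_\alpha E_\alpha=s+R+\sqrt2p+\varepsilon(E-L)+O(\varepsilon^2),$$

which is an improvement for small $\varepsilon$. The claim follows.

The inequality $E\le L$ is clear when $X=0$. So let $X=1$ and $Z=\gamma^2R^2$ with $\gamma\ge0$, and define

$$\tau=\frac{\gamma^2R^2-p^2}{2R},\qquad u=s+R+\tau,\qquad\kappa=(1+\sqrt2s)^2,$$

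$$\Delta=2\sqrt2(u-\gamma R)-2-q=\Delta_0+\sqrt2R(1-\gamma)^2,\qquad\Delta_0=2\sqrt2s+\frac{(1+q)^2}{\sqrt{1+q^2}}-2-q .$$

Then $L=u+\sqrt2Y$ and $1+q+q^2+Z=u^2-2su-\tau^2$, so that

$$\Phi(L)=\Delta Y+2su+\tau^2-2sw,\qquad w=\sqrt{u^2-\tau^2+\kappa Y}.\tag{6}$$

There are three cases.

- If $\Delta\le0$, (6) is negative for large $Y$.
- If $\Delta u\ge s\kappa$, (6) is nonnegative, because $w\le u+\kappa Y/(2u)$.
- If $0<\Delta u<s\kappa$, we write
$$\kappa\Delta\,\Phi(L)=(\Delta w-s\kappa)^2-(\Delta u-s\kappa)^2+\Delta(\Delta+\kappa)\tau^2 .$$
The first square vanishes for some $Y>0$, so the remaining terms decide the sign of the minimum.

By (4), $F_3=F_{\rm sc}$ holds exactly when

$$\Delta_0>0\quad\text{and}\quad J(\gamma):=\Delta u+|\tau|\sqrt{\Delta(\Delta+\kappa)}-s\kappa\ge0\ \text{ for all }\gamma\ge0 .\tag{7}$$

In Appendix A we show that (7) is preserved when $p$ decreases, holds at $p=0.84$, and fails at $p=0.85$. The condition $E\le L$ is closed in $p$, so there is a largest value $p_*$ satisfying it. We conclude that, over measurements with any number of outcomes,

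$$\boxed{F_3=F_{\rm sc}\ \text{ for }p\le p_*,\qquad F_3>F_{\rm sc}\ \text{ for }p_*<p<1,\qquad0.84\le p_*<0.85 .}\tag{8}$$

### 4.2 Fourier class

Taking $(x,y,z)=(1,1,-1)$ in (5) gives a projective measurement in a Fourier basis, with fidelity

$$F_{\rm Fou}=\tfrac19\big[3+2sE(1,p,p^2)\big].$$

At $p=0.9$, equation (6) with $\tau=0$ and $Y=p$ gives $\Phi(L)=1.340\ldots-1.400\ldots<0$. Hence $F_{\rm Fou}>F_{\rm sc}$, and the numerical conclusion of [4] fails even for three outcomes. The two values are close, about $0.5456$ and $0.5449$.

To prove optimality near $p=1$, let $L^*=l_1X+l_2Y+l_3Z$ be the differential of $E$ at $\mathbf x_0=(1,p,p^2)$. Let $w_0^2$ be the value of $N+2sE$ there. In $\Phi(L^*)$ we use

$$2\sqrt{XZ}\le pX+Z/p,\qquad2\sqrt{X(N+2sL^*)}\le w_0X+(N+2sL^*)/w_0 .$$

This gives $\Phi(L^*)\ge\mathcal Q(X,Y,Z)$ for a quadratic form $\mathcal Q$.

Both inequalities are tight to first order at $\mathbf x_0$, and $\Phi(L^*)$ vanishes there together with its gradient. Thus $\mathbf x_0$ lies in the kernel of $\mathcal Q$. It is therefore enough to check the positivity of

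$$\mathcal Q(0,Y,Z)=(l_2Y+l_3Z)^2-2Y^2-\sqrt2\,YZ/p .$$

By the implicit function theorem the $l_i$ are continuous up to $p=1$. There $E=\sqrt Q$, and

$$(l_1,l_2,l_3)=\frac{(5+\sqrt2,\ 6+2\sqrt2,\ 1+\sqrt2)}{2\sqrt{6+2\sqrt2}},\qquad\mathcal Q(0,Y,Z)=\frac{\sqrt2-1}2(Y^2-YZ)+l_3^2Z^2 .$$

This form is positive definite, since $l_3^2>0.16>(\sqrt2-1)/8$. It remains so for nearby $p$, and then $E\le L^*$ by (4). Summing over outcomes, we conclude that **$F_3=F_{\rm Fou}$ for all $p$ sufficiently close to 1.**

## 5 Amplitude damping channel for qudits

We now work in phase space. For $z,k\in\mathbb C$ let

$$D(z)=e^{\sqrt\pi(za^\dagger-\bar za)},\qquad\psi_z=D(z)|0\rangle,\qquad[z,k]=\mathrm{Im}(z\bar k),\qquad\chi_O(k)=\mathrm{tr}\,OD(k).$$

In this normalization the standard identities read

$$D(z)D(k)D(z)^\dagger=e^{2\pi i[z,k]}D(k),\qquad\int D(z)OD(z)^\dagger d^2z=(\mathrm{tr}\,O)I,\qquad\int|\chi_O|^2d^2k=\|O\|_2^2,$$

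$$\langle\psi_z|D(k)|\psi_z\rangle=e^{-\pi|k|^2/2+2\pi i[k,z]},\qquad\int e^{2\pi i[k,z]}|\psi_z\rangle\langle\psi_z|\,d^2z=e^{-\pi|k|^2/2}D(k).$$

The isometry $V$ is a beam splitter with vacuum in one port. Thus $V\psi_z=\psi_{\sqrt qz}\otimes\psi_{\sqrt pz}$, and

$$t_vD(z)=D(\sqrt qz)\,t_{D(-\sqrt pz)v},\tag{9}$$

$$V^\dagger\big(D(x)\otimes D(y)\big)V=e^{-\pi|\sqrt px-\sqrt qy|^2/2}D(\sqrt qx+\sqrt py),\tag{10}$$

$$t_vt_v^\dagger=\int|\langle v|\psi_{\sqrt pz}\rangle|^2\,|\psi_{\sqrt qz}\rangle\langle\psi_{\sqrt qz}|\,d^2z .\tag{11}$$

### 5.1 Hexagonal measurement

Let $\Lambda=\mathbb Z\lambda_1+\mathbb Z\lambda_2$ be the hexagonal lattice with cells of unit area. Its six shortest vectors have length $r_0$, where $r_0^2=2/\sqrt3$. Define

$$\vartheta(q)=\sum_{\lambda\in\Lambda\setminus\{0\}}e^{-\pi|\lambda|^2/q}.$$

This function is increasing, $\vartheta(1)=0.1595\ldots$, and $\vartheta(q)\sim6e^{-\pi r_0^2/q}$ as $q\to0$.

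The unitaries $D(\lambda_1)$ and $D(\lambda_2)$ commute, and we measure them jointly on the environment. Their generalized eigenvectors $g_\theta$, $\theta\in[0,1)^2$, are the Dirac combs of [6] up to a Gaussian unitary. The Zak transform $\phi\mapsto\langle g_\theta|\phi\rangle$ is unitary onto $L^2([0,1)^2)$. For $\lambda=n_1\lambda_1+n_2\lambda_2$, it turns $D(-\lambda)$ into multiplication by

$$c_\lambda(\theta)=(-1)^{n_1n_2}e^{-2\pi i\,n\cdot\theta}.$$

Expanding in a Fourier series in $\theta$, we obtain

$$|\langle g_\theta|\psi_z\rangle|^2=\sum_\lambda c_\lambda(\theta)\,e^{-\pi|\lambda|^2/2+2\pi i[\lambda,z]}.$$

This function is bounded, so the Kraus operators $t_\theta=t_{g_\theta}$ are uniformly bounded. Equation (11) gives

$$A_\theta:=q\,t_\theta t_\theta^\dagger=\sum_\lambda e^{-\pi|\lambda|^2/(2q)}\,W_\lambda,\qquad W_\lambda=c_\lambda(\theta)D\big(\sqrt{p/q}\,\lambda\big).\tag{12}$$

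The product $W_\lambda W_{\lambda'}$ equals $W_{\lambda+\lambda'}$ times a phase independent of $\theta$. Moreover $W_\lambda W_{-\lambda}=I$ and $\int W_\lambda\,d\theta=\delta_{\lambda,0}I$. Hence $\int h(A_\theta)\,d\theta$ is a multiple $\langle h(A)\rangle$ of the identity for every polynomial $h$, and so for every continuous $h$. This average is an expectation over a probability distribution on $[0,\infty)$. By (12),

$$\langle A\rangle=1,\qquad\langle A^2\rangle=1+\vartheta(q),\qquad\|A_\theta-I\|\le\vartheta(2q).\tag{13}$$

Next, (10) gives

$$\int t_\theta^\dagger W_\lambda t_\theta\,d\theta=V^\dagger\big(D(\sqrt{p/q}\,\lambda)\otimes D(-\lambda)\big)V=e^{-\pi|\lambda|^2/(2q)}I=\int A_\theta W_\lambda\,d\theta .$$

By linearity $W_\lambda$ can be replaced by $A_\theta^{j-1}$ in the two outer expressions. Thus $\int(q\,t_\theta^\dagger t_\theta)^jd\theta=q\langle A^j\rangle I$ for all $j\ge1$. Approximating the square root uniformly by polynomials without constant term, we find

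$$\int|t_\theta|\,d\theta=\sqrt q\,\langle\sqrt A\rangle\,I .$$

As recovery we apply the adjoint of the partial isometry in the polar decomposition of $t_\theta$, completed arbitrarily to a channel. For **every** input state $\rho$ of the oscillator, the entanglement fidelity is then at least

$$\int(\mathrm{tr}\,\rho|t_\theta|)^2d\theta\ \ge\ \Big(\int\mathrm{tr}\,\rho|t_\theta|\,d\theta\Big)^2=q\langle\sqrt A\rangle^2 .$$

Hölder's inequality gives $1=\langle A\rangle^3\le\langle\sqrt A\rangle^2\langle A^2\rangle$. We conclude that, for all $d$ and $p$,

$$\boxed{F_d\ \ge\ \frac q{1+\vartheta(q)}\ >\ 0.86\,q .}\tag{14}$$

For small $q$ there is a better estimate. We have $\langle\sqrt A\rangle^2\ge2\langle\sqrt A\rangle-1=1-\langle(\sqrt A-1)^2\rangle$, and $(\sqrt A-1)^2=(A-1)^2/(\sqrt A+1)^2$. Whenever $\vartheta(2q)<1$, (13) therefore yields

$$F_d\ge q\left[1-\frac{\vartheta(q)}{\big(1+\sqrt{1-\vartheta(2q)}\big)^2}\right]=q\Big[1-\big(\tfrac32+o(1)\big)e^{-\pi r_0^2/q}\Big],\tag{15}$$

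where the last form refers to $q\to0$.

### 5.2 Maximum entanglement fidelity

We first show that $F_d$ converges. Let $\Omega_K$ be the centred disc of area $K$. For a fixed Fock-diagonal state $\rho$ with finite second moment, put

$$\Sigma_K(\rho)=\int_{\Omega_K}D(x)\rho D(x)^\dagger d^2x .$$

This operator is diagonal, lies between $0$ and $I$, and has trace $K$. The number of quanta in $D(x)\rho D(x)^\dagger$ has mean $\pi|x|^2+O(1)$ and variance $O(1+|x|^2)$. Chebyshev's inequality, applied where $\pi|x|^2\le K-K^{2/3}$, gives

$$\|\Sigma_K(\rho)-P_K\|_1=2\,\mathrm{tr}\,\Sigma_K(\rho)(I-P_K)=o(K).\tag{16}$$

Let $\mathcal N(O)=\sup(\sum_\alpha\|t_{v_\alpha}O\|_1^2)^{1/2}$, the supremum being over countable rank-one POVMs. This is a seminorm. It is at most $\|O\|_1$, as one checks on rank-one operators. By (9) it is invariant under conjugation by displacements. Taking $\rho=P_d/d$ in (16), we obtain

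$$\sqrt{F_K}=\mathcal N(P_K/K)\le\mathcal N(P_d/d)+o(1)=\sqrt{F_d}+o(1)\qquad(K\to\infty).$$

Hence $F_\infty=\lim_dF_d=\inf_dF_d$ exists. We write

$$F_\infty=\frac q{1+\epsilon},$$

so that $\epsilon\le\vartheta(q)$ by (14). It remains to bound $\epsilon$ from below.

The idea is that a very good measurement would produce a pure state whose characteristic function is concentrated near the origin, and purity forbids this. Fix $0<\mu<1$ and set

$$\tilde q=\mu q,\qquad\ell=\frac{1+\mu}{1-\mu},\qquad b=\frac{\ell(1-\tilde q)}{\tilde q}.$$

In Appendix B we prove that $\epsilon\ge0$ and that

$$\inf_w\Big\|e^{-\pi|k|^2/(2\tilde q)}\chi_w(k)-\sqrt b\,e^{-\pi b|k|^2/2}\Big\|_{L^2}\le2\sqrt\epsilon+\epsilon\sqrt\ell .\tag{17}$$

Here $w$ ranges over vectors of any norm, and $\chi_w(k)=\langle w|D(k)|w\rangle$.

Parseval's identity for $|w\rangle\langle w|$ and its translate gives the known self-duality $|\chi_w(z)|^2=\int|\chi_w(k)|^2e^{2\pi i[z,k]}d^2k$ (see [10]). Let $\hat f$ denote the planar Fourier transform with kernel $e^{-2\pi ix\cdot k}$. Every radial Schwartz function $f$ then satisfies

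$$\int(\hat f-f)\,|\chi_w|^2\,d^2k=0 .\tag{18}$$

Suppose that $f$ is real, $\hat f\ge0$, $f\le0$ outside some disc, and $\hat f(0)>f(0)$. For sufficiently small $\delta$, the constants

$$h=\min_{|k|\le\delta}(\hat f-f),\qquad\Gamma=\max_kf(k)e^{\pi|k|^2/\tilde q}$$

are positive and finite. With $\eta=e^{-\pi|k|^2/(2\tilde q)}\chi_w$, equation (18) implies

$$h\int_{|k|\le\delta}|\eta|^2\le\Gamma\int_{|k|>\delta}|\eta|^2 .$$

The Gaussian in (17) has norm 1, and its restriction to $|k|>\delta$ has norm $e^{-\pi b\delta^2/2}$. Using the triangle inequality on both sides, we arrive at

$$2\sqrt\epsilon+\epsilon\sqrt\ell+e^{-\pi b\delta^2/2}\ \ge\ \frac{\sqrt h}{\sqrt h+\sqrt\Gamma}.\tag{19}$$

*Fixed damping.* Take $f=(1-\pi|k|^2/8)e^{-\pi|k|^2/4}$, for which $\hat f=2(1+4\pi|k|^2)e^{-4\pi|k|^2}$. As $\mu\to1$, $b$ diverges while $\Gamma$ stays bounded. Thus (19) excludes $\epsilon=0$, and

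$$\boxed{\frac q{1+\vartheta(q)}\le F_\infty<q\qquad\text{for all }0<q<1 .}\tag{20}$$

*Strong damping.* We use the main theorem of [12], in the rescaled form given there:

> There is a real radial Schwartz function $f_0$ on $\mathbb R^2$ with $f_0(0)=\hat f_0(0)=1$, $\hat f_0\ge0$ everywhere, and $f_0(k)\le0$ for $|k|\ge r_0$.

Write $f_0(k)=\varphi(|k|^2)$. We need the slope of $\varphi$ at $r_0^2$, which follows from a standard argument also used in [12]. The dual of $\Lambda$ is a rotation of $\Lambda$, so Poisson summation gives

$$\sum_\lambda\varphi(y|\lambda|^2)=y^{-1}\sum_\lambda\hat f_0(\lambda/\sqrt y).$$

At $y=1$ the sign conditions force every term with $\lambda\ne0$ to vanish. They also force the derivatives of these terms to vanish, except for the six shortest vectors on the left. Differentiating at $y=1$, we get

$$\varphi(r_0^2)=0,\qquad\varphi'(r_0^2)=-\frac1{6r_0^2}.$$

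Now let $q\to0$ and choose

$$\ell=q^{-3},\qquad\delta=q,\qquad\nu=\frac{\tilde q}{\pi r_0^2},\qquad f(k)=\varphi\Big(\frac{|k|^2}{1+\nu}\Big).$$

Then $1/\tilde q=1/q+O(q^2)$ and $b\delta^2\sim q^{-2}$. Since $\hat f(0)-f(0)=\nu$, we also have $h=\nu+O(q^2)\sim\nu$.

Put $\beta=\pi(1+\nu)/\tilde q$, so that $\beta r_0^2=\pi r_0^2/\tilde q+1$. As $\beta\to\infty$,

$$\Gamma=e^{\beta r_0^2}\max_{0\le y\le r_0^2}\varphi(r_0^2-y)e^{-\beta y}\sim\frac{e^{\beta r_0^2-1}}{6r_0^2\beta}\sim\frac\nu6\,e^{\pi r_0^2/q}.$$

The right side of (19) is therefore $(\sqrt6+o(1))e^{-\pi r_0^2/(2q)}$. On the left, the third term is negligible in comparison. The second term is $o(\sqrt\epsilon)$, because $\epsilon\le\vartheta(q)$. Hence $4\epsilon\ge(6-o(1))e^{-\pi r_0^2/q}$.

This matches (15), and we conclude that

$$\boxed{1-\frac{F_\infty}q\ \sim\ \frac32\,e^{-2\pi/(\sqrt3\,q)}\qquad(q\to0),}\tag{21}$$

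with the hexagonal measurement attaining this asymptotic value.

## 6 Discussion

For qutrits, (7) and (8) give the exact range in which the measurement of [4] is globally optimal. Beyond $p_*$ it is always beaten by a measurement with at most six outcomes, and near $p=1$ the Fourier basis is optimal.

In large dimension the choice of measurement matters much more. Counting the lost quanta gives a fidelity that tends to zero. The hexagonal measurement, with a recovery that does not depend on the input, guarantees more than $0.86(1-p)$ at any energy. By (20), no scheme reaches $1-p$ in all dimensions. At $p=1/2$, for example, (15) and (20) give $0.4994<F_\infty<0.5$.

We have not determined $F_3$ between $p_*$ and the Fourier regime, nor the exact value of $F_\infty$ at fixed $p$. In particular, it remains open whether the hexagonal measurement attains $F_\infty$ for every $p$.

## Appendix A

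We prove the three statements about condition (7).

*Monotonicity.* Primes denote derivatives with respect to $s$ at fixed $\gamma$. Put $c=2\sqrt2-2$. Since

$$\frac d{dq}\frac{(1+q)^2}{\sqrt{1+q^2}}=\frac{2+q+q^3}{(1+q^2)^{3/2}}\ge\frac2{\sqrt{1+q^2}}\ge\sqrt2,$$

we have $\Delta'\ge\Delta_0'\ge2\sqrt2+cs$. Thus $\Delta_0>0$ persists as $s$ grows. It also forces $s>0.3$, because $\Delta_0<0$ at $s=0.3$. We assume $\Delta_0>0$ in the rest of this argument.

For $\gamma\le p/R$, that is for $\tau\le0$, we have $\gamma<2/3$, $u\le3$ and $\Delta\le2\sqrt2u-4\gamma-2$. Therefore

$$R^{-1}\partial_\gamma(\Delta u)=2\sqrt2(\gamma-1)u+\gamma\Delta\le2\sqrt2u(2\gamma-1)-4\gamma^2-2\gamma\le0 .$$

So $J(p/R)\ge0$ already implies $\Delta u\ge s\kappa$ on this interval. Consequently (7) is unchanged if $|\tau|$ is replaced by $\max(\tau,0)$.

After this replacement the middle term of $J$ is nondecreasing in $s$, since $\tau$, $\Delta$ and $\kappa$ are. For the other terms we use

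$$u\ge s+\frac R2+\frac{(1+q)^2}{2R}\ge1+s+s^2,\qquad u'\ge1,\qquad\Delta\ge2\sqrt2s-1 .$$

These give

$$\begin{aligned}(\Delta u-s\kappa)'&\ge(2\sqrt2+cs)(1+s+s^2)+2\sqrt2s-1-(1+4\sqrt2s+6s^2)\\&=c(1+s+2s^2+s^3)-4s^2\ \ge\ (5c-4)s^2>0 .\end{aligned}$$

Hence (7) is preserved when $p$ decreases.

*The value $p=0.84$.* Here $s=0.4$, $1.432<R<1.433$, $\Delta_0>0.3$, $\kappa>2.45$ and $s\kappa<0.981$. Since $J$ increases for $\gamma\ge1$, it suffices to consider $p/R\le\gamma\le1$. With $y=1-\gamma$ we then have $0\le y<0.414$, and

$$\Delta\ge0.3+2y^2,\qquad\tau\ge\max(0,\ 0.469-1.432y+0.716y^2).$$

The function $m(\Delta)=\Delta+\sqrt{\Delta(\Delta+\kappa)}$ is increasing and concave, with $m(0.3)>1.208$ and $m(0.65)>2.048$. Since $0.3+2y^2<0.65$, the chord bound gives $m(\Delta)\ge1.208+4.8y^2$. Writing $J=(s+R)\Delta+\tau\,m(\Delta)-s\kappa$, we obtain

$$\begin{aligned}J&\ge1.832(0.3+2y^2)+(0.469-1.432y+0.716y^2)(1.208+4.8y^2)-0.981\\&\ge(1.85y^2-1.86y+0.25)^2+(2.38y^2-0.8y+0.0725).\end{aligned}$$

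The second inequality holds coefficient by coefficient. The last quadratic has negative discriminant, so $J>0$.

*The value $p=0.85$.* At $\gamma R=1.2$ we have $0<\tau<0.251$, $u<2.07$, $0<\Delta<0.306$, $\kappa<2.4$ and $s\kappa>0.92$. Thus $J<0.634+0.229-0.92<0$.

## Appendix B

We prove $\epsilon\ge0$ and (17). Here $p$ and $\mu$ are fixed, and $o(\cdot)$ refers to $d\to\infty$.

*Selecting an outcome.* Take an optimal finite POVM with $\sum_\alpha|v_\alpha\rangle\langle v_\alpha|=P_d$. Put

$$K=\lceil qd\rceil,\qquad M=\lceil pd\rceil,\qquad B_\alpha=t_{v_\alpha}P_d,\qquad t_\alpha=t_{P_Mv_\alpha}.$$

Completeness of the POVM, the identity $\|C_m\|_2^2=1/p$ and Chebyshev's inequality give

$$\sum_\alpha\|B_\alpha-P_KB_\alpha\|_2^2=\sum_{n<d}\Pr[\mathrm{Bin}(n,q)\ge K]=o(d),$$

$$\sum_\alpha\|t_\alpha-B_\alpha\|_2^2=\frac Mp-d+2\sum_{n<d}\Pr[\mathrm{Bin}(n,p)\ge M]=o(d).$$

Let $S_\alpha=|t_\alpha^\dagger|$ and $S'_\alpha=|(P_KB_\alpha)^\dagger|$. The Araki–Yamagami inequality [13] states that $\||O|-|O'|\|_2\le\sqrt2\,\|O-O'\|_2$ for Hilbert–Schmidt operators. It yields

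$$\sum_\alpha\|S_\alpha-S'_\alpha\|_2^2=o(d).\tag{22}$$

Set $y_\alpha=\mathrm{tr}\,S'_\alpha/K$. Operators of rank at most $d$ satisfy $\|O\|_1^2\le d\|O\|_2^2$, so $\sum_\alpha\|B_\alpha-P_KB_\alpha\|_1^2=o(d^2)$. Hence $\sum_\alpha(Ky_\alpha)^2=d^2(F_\infty+o(1))$. As $S'_\alpha$ is supported on the range of $P_K$,

$$\sum_\alpha\|S'_\alpha-y_\alpha P_K\|_2^2\le d-K\sum_\alpha y_\alpha^2=(\epsilon+o(1))\,K\sum_\alpha y_\alpha^2 .$$

This proves $\epsilon\ge0$. By (22), the final bound also holds with $S_\alpha$ in place of $S'_\alpha$. Some outcome with $y_\alpha>0$ must satisfy that bound individually. For this outcome, $v=P_Mv_\alpha/y_\alpha$ and $S=(t_vt_v^\dagger)^{1/2}$ obey

$$\|S-P_K\|_2^2\le(\epsilon+o(1))K .\tag{23}$$

*Selecting a point of phase space.* Let $H=S-I$, $G=\mu^{a^\dagger a}$ and $G_x=D(x)GD(x)^\dagger$. For $j=1,2$ and $\Sigma=\Sigma_K(G^j/\mathrm{tr}\,G^j)$, we have

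$$\|H\Sigma^{1/2}\|_2\le\|S-P_K\|_2+\|(I-P_K)\Sigma^{1/2}\|_2 .$$

By (16) and (23) this implies

$$\frac1K\int_{\Omega_K}\mathrm{tr}(G_x^jH^2)\,d^2x\le(\epsilon+o(1))\,\mathrm{tr}\,G^j .$$

Since $S^2-I=2H+H^2$ and $\mathrm{tr}(G_xHG_xH)\le\mathrm{tr}(G_x^2H^2)$,

$$\|G_x^{1/2}(S^2-I)G_x^{1/2}\|_2\le2\sqrt{\mathrm{tr}(G_x^2H^2)}+\mathrm{tr}(G_xH^2).$$

We average this over $\Omega_K$, using concavity of the square root and $\mathrm{tr}\,G=\sqrt\ell\,\|G\|_2$. We then choose a point $x$ where the left side does not exceed its average. By (9), displacing $v$ moves this point to the origin. For the displaced vector,

$$\|G^{1/2}t_vt_v^\dagger G^{1/2}-G\|_2\le\big(2\sqrt\epsilon+\epsilon\sqrt\ell+o(1)\big)\|G\|_2 .\tag{24}$$

*Passing to characteristic functions.* Let a tilde refer to the channel with $\tilde q=\mu q$ and $\tilde p=1-\tilde q$. From the definition of $C_m$ we have $G^{1/2}C_m=(p/\tilde p)^{m/2}\tilde C_m$. Thus $G^{1/2}t_v=\tilde t_w$ with $w_m=(p/\tilde p)^{m/2}v_m$, and $w$ is normalizable because $p<\tilde p$.

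At the argument $\xi=\sqrt{\tilde p/\tilde q}\,k$, equation (11) and the characteristic function of a thermal state give

$$\chi_{\tilde t_w\tilde t_w^\dagger}(\xi)=\tilde p^{-1}e^{-\pi|k|^2/(2\tilde q)}\chi_w(k),\qquad\chi_G(\xi)=(\mathrm{tr}\,G)\,e^{-\pi b|k|^2/2}.$$

Applying Parseval's identity to (24), rescaling $w$, and letting $d\to\infty$ proves (17).
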